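\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Lb}{\underline L}
\newcommand{\md}{\mathfrak m}
\newcommand{\cb}{\mathfrak b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\hZ}{\widehat Z}
\newcommand{\ang}{\nabla^{\mathrm{tan}}}

\begin{document}

\title[Incompressible elastodynamics with large strain]{Global smooth solutions with large strain in three-dimensional incompressible elastodynamics}
\author{Claude}
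\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for an incompressible neo-Hookean solid filling $\R^3$. The motion is governed by wave equations coupled through a nonlocal pressure, and the known global theory near the rest state requires a uniformly small strain. We prove that outgoing short pulses of any prescribed strain generate global smooth solutions, which decay and scatter, provided that the pulse is thin enough. No symmetry or viscosity is assumed. The proof relies on the compatibility of the conformal multiplier with the incompressibility constraint, and on a double null structure in the equation for the pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The neo-Hookean solid is the basic model of rubber-like elasticity. Its motion is a family of volume-preserving diffeomorphisms $y\mapsto x=X(t,y)$ of $\R^3$, critical for the action
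\[
\iint \Big(\frac12|\p_tX|^2-\frac12|\nabla X|^2+p\,(\det\nabla X-1)\Big)\,dy\,dt .
\]
Here the pressure $p$ is a Lagrange multiplier. Let $\xi=X-y$ be the displacement, $F=\nabla X$ the deformation gradient, and $\Box=\p_t^2-\Delta$. The Euler--Lagrange equations are
\begin{equation}\label{eq}
\Box\xi+F^{-\top}\nabla p=0,\qquad \det F=1 .
\end{equation}
As functions of $(t,x)$, the velocity $v=\p_tX$ and the columns $F_k$ of $F$ satisfy
\begin{equation}\label{euler}
\begin{gathered}
\p_tv+v\cdot\nabla_xv+\nabla_xp=F_k\cdot\nabla_xF_k,\qquad
\p_tF_k+v\cdot\nabla_xF_k=F_k\cdot\nabla_xv,\\
\operatorname{div}_xv=\operatorname{div}_xF_k=0 .
\end{gathered}
\end{equation}
Repeated indices are summed. The strain is measured by $F^\top F-I$.

For the local theory of \eqref{eq} we refer to Ebin and Saxton \cite{ES} and to Andersson and Kapitanski \cite{AK}. Ebin \cite{Ebin} obtained global solutions for small data. Sideris and Thomases \cite{ST1,ST2} extended the small data theory to isotropic materials, and Lei and Wang \cite{LW} showed that the highest energy remains bounded. In two dimensions, the almost global result of Lei, Sideris and Zhou \cite{LSZ} was made global by Lei \cite{Lei} and by Wang \cite{Wang}. More recently, Zhang and Zhou \cite{ZZ} required smallness only in the critical space $\dot B^{n/2+1}_{2,1}\times\dot B^{n/2}_{2,1}$. In all of these global results $F-I$ is small in $L^\infty$. Several classes of large solutions are known when a viscous term is added to \eqref{euler}; see \cite{Zhu,JJ,WXYY,Visc}. Those arguments depend on the dissipation.

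The model is designed for large deformations, and \eqref{eq} has the exact solutions $\xi=f(t-y_1)$, $f\perp e_1$, of arbitrary amplitude. These plane shear waves have infinite energy and do not decay. Can a wave of finite energy and large strain also remain smooth for all time? To our knowledge this question has been open, and we answer it affirmatively.

Our data are short pulses. Such data were introduced by Christodoulou \cite{Ch} and developed by Klainerman and Rodnianski \cite{KR}. They have produced large global solutions of semilinear wave equations in the work of Miao, Pei and Yu \cite{MPY}, and of quasilinear ones in the work of Ding, Xin and Yin \cite{DXY}. Pulses with gradient of order one were propagated by means of a double null structure by Wang and Wei \cite{WW} for membranes, and by Luo, Wang and Wei \cite{LWW} for the Faddeev model. We use a structure of that kind too. In those works, however, the pulse is confined between characteristic hypersurfaces and is estimated there separately. For \eqref{eq} no such separation is available, since the pressure transmits every disturbance instantly to the whole space.

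\subsection{Main results}

Let $r=|y|$, $\omega=y/r$ and $\Omega_{ij}=y_i\p_j-y_j\p_i$. For a small $\delta>0$ we prescribe
\begin{equation}\label{data}
(\xi,\p_t\xi)|_{t=1}=(\xi_0,\xi_1),
\end{equation}
where $\xi_0,\xi_1$ are smooth, are supported in $\{|r-1|\le\delta\}$, and satisfy the compatibility conditions
\begin{equation}\label{comp}
\det(I+\nabla\xi_0)=1,\qquad \operatorname{tr}\big((I+\nabla\xi_0)^{-1}\nabla\xi_1\big)=0 .
\end{equation}
Let $\Lambda_\delta^\alpha$ denote a product of $|\alpha|$ fields from $\{\delta\p_i,\Omega_{ij}\}$. We assume that
\begin{equation}\label{pulse}
|\Lambda_\delta^\alpha\xi_0|\le A\delta,\qquad
\Big|\Lambda_\delta^\alpha\Big(\xi_1+\p_r\xi_0+\frac{\xi_0}{r}\Big)\Big|\le A\delta^2,\qquad |\alpha|\le17 .
\end{equation}
The first bound allows $\nabla\xi_0$ to have size $A$. The second says that the pulse is outgoing to first order. Write $\p=(\p_t,\nabla)$.

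\begin{theorem}\label{main}
For every $A\ge1$ there are $\delta_0>0$ and $C>0$ with the following property. If $0<\delta<\delta_0$ and the data \eqref{data} satisfy \eqref{comp} and \eqref{pulse}, then \eqref{eq} has a unique solution with $\xi\in C^\infty([1,\infty);H^s(\R^3))$ for all $s$. It satisfies
\begin{equation}\label{decay}
|\p\xi(t,y)|+\delta^{-1}|\xi(t,y)|\le Ct^{-1},
\end{equation}
and there is a solution $\xi_+$ of $\Box\xi_+=0$ such that
\begin{equation}\label{scat}
\|\p(\xi-\xi_+)(t)\|_{L^2}\le C\delta^{2/3}t^{-7/6},\qquad t\ge1 .
\end{equation}
\end{theorem}

The next theorem shows that these data realize every shear profile of mean zero.

\begin{theorem}\label{profiles}
Let $f\in C_c^\infty((-1,1)\times\mathbb S^2;\R^3)$ satisfy $\omega\cdot f(s,\omega)=0$ and $\int f(s,\omega)\,ds=0$. There is $A\ge1$ such that, for all small $\delta$, there are data satisfying \eqref{comp} and \eqref{pulse} with
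\[
\nabla\xi_0=\p_sf\Big(\frac{r-1}{\delta},\omega\Big)\otimes\omega+O(\delta).
\]
Consequently \eqref{eq} has global smooth solutions with compactly supported data whose initial strain $\|F^\top F-I\|_{L^\infty}$ exceeds any given number.
\end{theorem}

\begin{remark}
If $f\ne0$, the critical norm $\|\xi_0\|_{\dot H^{5/2}}$ of these data is at least of order $\delta^{-1}$. Their energy norm is of order $\delta^{1/2}$, so the error in \eqref{scat} is of lower order. The scaling $\xi\mapsto\lambda\xi(t/\lambda,y/\lambda)$ makes the energy as large as we wish and does not change the strain.
\end{remark}

\begin{remark}
We make no claim about general large data. The outgoing condition in \eqref{pulse} is essential to our proof.
\end{remark}

\subsection{Strategy of the proof}

We rescale so that the pulse has width one and starts at radius and time $T=\delta^{-1}$. All estimates are then made on whole time slices.

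\subsubsection{A multiplier compatible with the constraint}
Lorentz boosts are not symmetries of \eqref{eq}, so we cannot commute with them. We control them instead through the conformal multiplier $\cK$ of Morawetz \cite{Mor}. Let $W$ be a derivative of $\xi$, and let $q$ be the corresponding derivative of $p$. The pressure contributes $\int q\operatorname{div}_x\cK W$ to the energy identity. At first sight $\operatorname{div}_x\cK W$ contains one derivative and one power of $t$ too many. The constraint removes both: what remains consists of boosts of $W$, which the conformal energy controls, and of null forms. This gives a Gr\"onwall inequality for the highest energy. Its coefficient is large, but it is integrable in time and depends only on a lower energy.

\subsubsection{A gain for the pressure}
To close the argument we must bound the lower energy independently. The pressure is a singular integral of a null form, and its Laplacian is a double null form; compare the strong null condition of Lei \cite{Lei}. We interpolate between these two descriptions by a trace inequality on spheres. Below the top order this gains a factor $t^{-1/5}$, so the lower energy hardly changes when $T$ is large.

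\subsubsection{The interior}
The conformal energy alone does not exclude a concentration of order one near $r=0$. We rule this out with the scaling field, following Klainerman and Sideris \cite{KS}. As in exterior problems \cite{KSS}, we limit the use of this field: it is applied only once. This is why a first order outgoing condition suffices.

\subsection{Arrangement of the paper}
Section \ref{s2} collects the notation, the null form estimates, the pressure identities and the local theory. Section \ref{s3} proves global existence under a bound on the initial conformal energy. Section \ref{s4} verifies that bound for short pulses and proves Theorem \ref{main}. Section \ref{s5} constructs the data of Theorem \ref{profiles}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
In Sections \ref{s2}--\ref{s4} we replace $(\xi,p)$ by $(T\xi(t/T,y/T),\,p(t/T,y/T))$, where $T=\delta^{-1}\ge8$. The equations are unchanged, and now $t\ge T$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $B_R=\{r\le R\}$, $u=t-r$ and $\la u\ra=(1+u^2)^{1/2}$. Indices $\mu,\nu$ run from $0$ to $3$, and $\eta=\operatorname{diag}(-1,1,1,1)$. Set
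\[
S=t\p_t+y\cdot\nabla,\qquad \Omega_{0i}=t\p_i+y_i\p_t,\qquad L=\p_t+\p_r,\qquad \Lb=\p_t-\p_r .
\]
The letter $\Gamma$ denotes any of $S,\Omega_{ij},\Omega_{0i}$, and
\[
|g|_\Gamma=|g|+|\p g|+\sum_\Gamma|\Gamma g| .
\]
The letter $\Lambda$ denotes any of $\p_1,\p_2,\p_3,\Omega_{12},\Omega_{13},\Omega_{23}$. The commutator of $\Lambda$ with $\p$ or $\Gamma$ is a constant linear combination of the fields $\p$ and $\Gamma$.

A \emph{word} $a$ is an operator $Z^a$ of one of the two forms $\Lambda^\alpha$ and $\Lambda^\alpha S$. Words of the first form are called \emph{spatial}. The order of a word is
\[
|a|=|\alpha|\quad\text{if }Z^a=\Lambda^\alpha,\qquad |a|=|\alpha|+5\quad\text{if }Z^a=\Lambda^\alpha S .
\]
In particular, every word of order at most $4$ is spatial.

On vectors we use the generators of the symmetries of \eqref{eq}, as in \cite{Sid,Lei}. These are $\tilde\p_i=\p_i$, $\tilde S=S-1$ and $\tilde\Omega=\Omega-\Theta$, where $\Theta$ is the constant matrix with $\Omega y=\Theta y$. Put
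\[
\xi_a=\tilde Z^a\xi,\qquad p_a=Z^ap,\qquad X_\emptyset=X,\qquad X_a=\xi_a\quad(a\neq\emptyset).
\]
Then $\nabla\tilde Z^aX=\nabla X_a$. The components of $\Lambda\xi_a$ are linear combinations of components of $\xi_b$ with $|a|\le|b|\le|a|+1$.

Finally, $D=F^{-\top}\nabla$ is the gradient in $x$, and $\Delta_x=D\cdot D$. Since $dx=dy$, the $L^2$ norms in $x$ and in $y$ agree, and $D$ can be integrated by parts.

\subsection{Null forms}
Let $Q_0(g,h)=\eta^{\mu\nu}\p_\mu g\,\p_\nu h$ and $Q_{jk}(g,h)=\p_jg\,\p_kh-\p_kg\,\p_jh$. We write $Q$ for any of these forms, and $|\Omega g|=\sum|\Omega_{ij}g|$. The first three estimates below are classical \cite{Kl}.

\begin{lemma}\label{null}
With absolute constants,
\begin{align}
\la u\ra|\p g|&\lesssim|g|_\Gamma,\label{n1}\\
|Q_{jk}(g,h)|&\lesssim r^{-1}\big(|\Omega g||\nabla h|+|\nabla g||\Omega h|\big),\label{n2}\\
|Q(g,h)|&\lesssim(t+r)^{-1}\big(|g|_\Gamma|\p h|+|\p g||h|_\Gamma\big),\label{n3}\\
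|\eta^{\mu\nu}Q_{jk}(\p_\mu g,\p_\nu h)|&\lesssim r^{-1}(t+r)^{-1}\sum_{|\alpha|,|\beta|\le1}|\Lambda^\alpha g|_\Gamma|\Lambda^\beta h|_\Gamma .\label{n4}
\end{align}
\end{lemma}

\begin{proof}
The identities $(t^2-r^2)\p_t=tS-y_i\Omega_{0i}$ and $(t^2-r^2)\p_i=t\Omega_{0i}-y_iS+y_j\Omega_{ij}$ give \eqref{n1}. Next, write
\[
\p_j=\omega_j\p_r+\ang_j,\qquad \ang_j=r^{-1}\omega_m\Omega_{mj}.
\]
The purely radial terms in $Q_{jk}(g,h)$ cancel. Hence $Q_{jk}(g,h)$ is a sum of terms $r^{-1}c(\omega)\,\Omega_{mn}g\,\p_lh$ and $r^{-1}c(\omega)\,\p_lg\,\Omega_{mn}h$ with bounded $c$. This gives \eqref{n2}.

For $t/2\le r\le2t$, \eqref{n3} follows from \eqref{n2} and from $tQ_0(g,h)=\Omega_{0i}g\,\p_ih-\p_tg\,Sh$. Elsewhere it follows from \eqref{n1}. For \eqref{n4}, use the above expansion of $Q_{jk}$, the identity
\[
\eta^{\mu\nu}(\Omega_{mn}\p_\mu g)(\p_l\p_\nu h)=Q_0(\Omega_{mn}g,\p_lh)+Q_{mn}(g,\p_lh),
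\]
and \eqref{n3}.
\end{proof}

Let $\md$ be the symmetric trilinear form on $3\times3$ matrices with $\md(N,N,N)=\det N$. For a scalar $g$ and vectors $U,V$, put
\[
\cb(g;U,V)_i=\tfrac12\epsilon_{ijl}\det(\nabla g,\nabla U^j,\nabla V^l),
\]
which is symmetric in $U,V$. Since $\det F=1$, the cofactor formula gives
\begin{equation}\label{cof}
Dg=\cb(g;X,X),\qquad D\cdot U=3\md(\nabla U,F,F).
\end{equation}
Expanding in $2\times2$ minors, we obtain
\begin{equation}\label{minor}
|\md(\nabla U,\nabla V,N)|\lesssim|N|\sum|Q_{jk}(U^i,V^l)|,\qquad
|\cb(g;U,V)|\lesssim|\nabla V|\sum|Q_{jk}(g,U^i)| .
\end{equation}
The constraint also reads
\begin{equation}\label{divxi}
\nabla\cdot\xi=-3\md(\nabla\xi,\nabla\xi,I)-\md(\nabla\xi,\nabla\xi,\nabla\xi).
\end{equation}

\subsection{The pressure equation and local solutions}
Differentiating $\det F=1$ gives $D\cdot\p_\mu\xi=0$. Therefore
\begin{equation}\label{GJ}
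G^{ij}:=Q_0(\xi^i,\xi^j)\qquad\text{satisfies}\qquad J^j:=D_iG^{ij}=(F^{-1})^k_i\,Q_0(\xi^i,\p_k\xi^j).
\end{equation}
We have $Dp=\eta^{\mu\nu}\p_\mu\p_\nu\xi$. Moreover $\p_\mu-\p_\mu\xi\cdot D$ is a coordinate derivative in $(t,x)$, so it commutes with $D$. Taking the divergence, we find
\begin{equation}\label{p1}
\Delta_xp=D\cdot J,\qquad p=\Pi G:=\Delta_x^{-1}D_iD_jG^{ij}.
\end{equation}
The second formula fixes the normalization of $p$. The operator $\Pi$ is a Fourier multiplier in $x$, bounded on $L^2$. On the other hand, applying $\eta^{\mu\nu}\p_\mu\p_\nu$ to $\det F=1$ gives the double null form
\begin{equation}\label{p2}
\Delta_xp=-6\eta^{\mu\nu}\md(\nabla\p_\mu\xi,\nabla\p_\nu\xi,F).
\end{equation}

We shall also use Caccioppoli's inequality. If $q\in H^1$, $h\in L^2$, $\Delta_xq=D\cdot h$, and $\varphi\ge0$ is locally Lipschitz, then
\begin{equation}\label{cacc}
\|\varphi Dq\|\lesssim\|\varphi h\|+\|q\,D\varphi\| .
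\end{equation}
To see this, test the equation with $\min(\varphi,R)^2q$ and let $R\to\infty$.

For $m=0,1$, let $\cH_m$ be the space of $g$ with $\la y\ra^{m+k}\nabla^kg\in L^2$ for all $k\ge0$.

\begin{proposition}\label{local}
Smooth compactly supported data at $t=T$ satisfying \eqref{comp} determine a unique maximal solution, with $\xi\in C^\infty([T,T_*);H^s)$ for all $s$. If $T_*<\infty$, then $|\p\xi|+|\nabla\p\xi|$ is unbounded on $[T,T_*)\times\R^3$. On compact time intervals, every $\p_t^j\p\xi$ is bounded in $\cH_1$ and every $\p_t^jp$ is bounded in $\cH_0$.
\end{proposition}

\begin{proof}
The initial map is a local diffeomorphism that equals the identity outside a compact set, so it is a diffeomorphism. We use the following result \cite[Section 2]{AK}. If $s>5/2$ and the initial values of $v$ and $F_k-e_k$ are divergence free and belong to $H^s$, then \eqref{euler} has a unique local solution in $C_tH^s$. It continues as long as $\int\|\nabla_x(v,F)\|_{L^\infty}dt$ is finite, and $F$ remains the gradient of the flow map. This proves everything except the weighted bounds.

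Fix a compact time interval and put $U=\p\xi$. All derivatives of $U$ are bounded in $L^2\cap L^\infty$. Let $(\mathrm W_m)$ be the statement that $\la y\ra^{\min(m,k+1)}\nabla^kU$ is bounded in $L^2$ for all $k$. By Sobolev embedding it implies the same bounds in $L^\infty$. We use two facts.
\begin{itemize}
\item If $|\nabla\varphi|\lesssim\varphi$, then $\frac d{dt}\|\varphi\p W\|\lesssim\|\varphi\p W\|+\|\varphi\Box W\|$. Unbounded weights are treated by truncation.
\item Up to bounded factors, $D^kJ$ is a sum of products of at least two factors $\nabla^{i_l}U$, with $\sum i_l=k+1$.
\end{itemize}

Take first $\varphi=\min(\la y\ra,R)$ and apply \eqref{cacc} to $q=D^kp$. In each product we put the weight on the factor of lowest order. We get
\[
\|\varphi\nabla^kDp\|\lesssim1+\sum_{i\le k}\|\varphi\nabla^iU\|,
\]
uniformly in $R$. Gr\"onwall's inequality then gives $(\mathrm W_1)$.

Now assume $(\mathrm W_m)$ with $m\ge1$. Adding the weights of the factors shows that $\la y\ra^{\min(m+1,k+1)}D^kJ$ is bounded in $L^2$. By \eqref{cacc} and induction on $k$, so is $\la y\ra^{\min(m+1,k)}D^kp$. By the chain rule, so is $\la y\ra^{\min(m+1,k+1)}\nabla^kDp$. The weighted energy inequality for $W=\nabla^k\xi$ gives $(\mathrm W_{m+1})$.

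Thus $U$ is bounded in $\cH_1$ and $p$ in $\cH_0$. By \eqref{eq}, $\p_tU$ is bounded in $\cH_1$. We now differentiate \eqref{p1} in $t$ at fixed $x$ and repeat the elliptic argument, which bounds $\p_tp$ in $\cH_0$. Higher time derivatives follow by induction.
\end{proof}

These bounds make all norms used below finite and continuous in $t$. They also justify the integrations by parts.

\subsection{Eulerian vector fields}
For $Z\in\{\Lambda,S\}$ put $\hZ=Z-(\tilde Z\xi)\cdot D$. In the coordinates $(t,x)$, the field $\hZ$ is given by the same formula as $Z$ is in $(t,y)$. Hence $\hZ$ has the usual constant coefficient commutation relations with $D$, $\Delta_x$ and $\Pi$.

\begin{lemma}\label{conv}
For every word $a$, the function $\hZ^ag$ is a linear combination of terms
\[
\xi_{b_1}\cdots\xi_{b_l}\,Z^cg,\qquad l\ge0,\quad 1\le|b_i|\le|a|,\quad |c|+\sum_i(|b_i|-1)\le|a| ,
\]
where each $\xi_{b_i}$ stands for one component. The same holds with $Z$ and $\hZ$ exchanged. If $a$ is spatial, so are $c$ and all $b_i$.
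\end{lemma}

\begin{proof}
The entries of $F^{-1}$ are polynomials in the components of the $\xi_b$ with $|b|=1$. Also $D_i=\widehat\p_i$. So the claim for a single letter follows from the definition of $\hZ$. Any further letter is a field $\Lambda$. It raises the order of one factor by at most one, and it introduces only new factors with $|b|=1$. We conclude by induction.
\end{proof}

In particular, if $|\xi_b|\le K$ for $1\le|b|\le k$, then pointwise
\begin{equation}\label{equiv}
\sum_{|a|\le k}|\hZ^ag|\sim_K\sum_{|a|\le k}|Z^ag| .
\end{equation}
The same is true when all words are required to be spatial.

\begin{lemma}\label{locp}
Suppose that $|\xi_b|\le K$ for all spatial $b$ with $1\le|b|\le12$, and let $\varphi\ge0$ be Lipschitz. With all sums over $|\alpha|\le11$,
\begin{gather}
\sum\|\Lambda^\alpha p\|\lesssim_K\sum\|\Lambda^\alpha G\|,\label{lp1}\\
\sum\|\varphi\Lambda^\alpha Dp\|\lesssim_K\sum\big(\|\varphi\Lambda^\alpha J\|+\|\nabla\varphi\|_{L^\infty}\|\Lambda^\alpha p\|\big),\label{lp2}\\
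\sum|\Lambda^\alpha J|\lesssim_K\sum_{b,c\ \mathrm{spatial},\ |b|+|c|\le11}|\nabla\p\xi_b||\p\xi_c| .\label{lp3}
\end{gather}
\end{lemma}

\begin{proof}
Let $q=\widehat\Lambda^\alpha p$. By \eqref{p1}, $q=\Pi G'$ and $\Delta_xq=D\cdot J'$. Here the components of $G'$ and $J'$ are linear combinations of those of $\widehat\Lambda^\beta G$ and $\widehat\Lambda^\beta J$, $|\beta|\le|\alpha|$. Likewise $\widehat\Lambda^\alpha Dp$ is a linear combination of components of $D\widehat\Lambda^\beta p$. So \eqref{lp1} and \eqref{lp2} follow from the boundedness of $\Pi$, \eqref{cacc} and \eqref{equiv}. The bound \eqref{lp3} follows from \eqref{GJ} and the Leibniz rule.
\end{proof}

\subsection{Energy identity}
Define
\[
K=(1+t^2+r^2)\p_t+2t\,y\cdot\nabla=\p_t+tS+y_i\Omega_{0i},\qquad \cK=K+2t,
\]
and
\[
2\cE[W]=\|\p W\|^2+\|(S+2)W\|^2+\sum_{i<j}\|\Omega_{ij}W\|^2+\sum_i\|\Omega_{0i}W\|^2 .
\]
The next lemma is the conformal energy estimate \cite{Mor,Kl}.

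\begin{lemma}\label{conf}
With absolute constants,
\[
\frac d{dt}\cE[W]=\int\Box W\cdot\cK W\,dy,\qquad \cE[W]\sim\big\||W|_\Gamma\big\|^2,\qquad |KW|+|\cK W|\lesssim(t+r)|W|_\Gamma .
\]
\end{lemma}

\begin{proof}
Expanding the squares and integrating $W\,y\cdot\nabla W$ by parts gives
\[
\cE[W]=\int\Big(\tfrac12(1+t^2+r^2)|\p W|^2+2t\,\p_tW\,(y\cdot\nabla W+W)-W^2\Big)dy .
\]
Differentiation in $t$ and integration by parts yield the identity. The equivalence of norms follows from the Cauchy--Schwarz inequality and
\[
\int\Big(W(S+2)W-\frac trW\,\omega_i\Omega_{0i}W\Big)dy=\frac12\|W\|^2+\frac12\Big\|\frac trW\Big\|^2 .
\]
The last bound is immediate from the second expression for $K$.
\end{proof}

\section{Global solutions with bounded conformal energy}\label{s3}

For a solution given by Proposition \ref{local}, define
\begin{gather*}
E_k(t)=\sum_{|a|\le k}\big\||\xi_a|_\Gamma\big\|,\qquad
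I_k(t)=t^2\sum_{a\ \mathrm{spatial},\ |a|\le k-5}\|\nabla\p\xi_a\|_{L^2(B_{t/2})},\\
M_k=T+E_k+I_k,\qquad P_k(t)=\sum_{|a|\le k}\|p_a\|,\qquad \lambda(t)=T^2t^{-13/6}.
\end{gather*}

\begin{theorem}\label{apriori}
For every $A_0\ge1$ there are $T_0$ and $C$ with the following property. If $T\ge T_0$ and $E_{16}(T)+I_{16}(T)\le A_0T$, then $T_*=\infty$, and for all $t\ge T$
\[
E_{16}(t)+I_{16}(t)\le CT,\qquad P_{14}(t)\le\lambda(t).
\]
\end{theorem}

We argue by continuity. Suppose that on some interval $[T,T_1]\subset[T,T_*)$
\begin{equation}\label{boot}
E_{14}\le K_1T,\qquad E_{16}+I_{16}\le K_2T .
\end{equation}
The constants will be chosen in the order $K_1$, $K_2$, $T_0$. In this section, the constant in $\lesssim$ may depend on $K_1$ but \emph{not} on $K_2$. The symbol $C_*$ denotes constants that may depend on both. We always take $T$ large in terms of $K_1$ and $K_2$.

\subsection{Sobolev inequalities and decay estimates}
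Sobolev embedding on $[r,r+1]\times\mathbb S^2$ gives
\begin{equation}\label{sob1}
\sup_{B_{t/4}^c}|g|\lesssim t^{-1}\sum_{|\alpha|\le2}\|\Lambda^\alpha g\| .
\end{equation}
On a ball $B_R$ we have, uniformly in $R\ge1$,
\begin{equation}\label{sob2}
\|g\|_{L^6}\lesssim\|\nabla g\|_{L^2}+R^{-1}\|g\|_{L^2},\qquad
\|g\|_{L^3}\lesssim\|g\|_{H^1},\qquad
\|g\|_{L^\infty}\lesssim\|g\|_{W^{1,6}} .
\end{equation}

\begin{lemma}\label{dec}
For every word $a$,
\begin{gather}
\sup_{\R^3}\big(|\xi_a|+|\p\xi_a|\big)+\sup_{B_{t/4}^c}|\xi_a|_\Gamma\lesssim t^{-1}E_{|a|+2},\label{d1}\\
\|\p\xi_a\|_{L^2(B_{t/2})}\lesssim t^{-1}E_{|a|},\qquad \|\p\xi_a\|_{L^3(B_{t/2})}\lesssim t^{-1}E_{|a|+1}.\label{d2}
\end{gather}
If $a$ is spatial, then also
\begin{equation}\label{d3}
\|\nabla\p\xi_a\|_{L^2(B_{t/2})}+\|\p\xi_a\|_{L^6(B_{t/2})}\lesssim t^{-2}M_{|a|+5},\qquad
\sup_{B_{t/2}}|\p\xi_a|\lesssim t^{-2}M_{|a|+6}.
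\end{equation}
\end{lemma}

\begin{proof}
Outside $B_{t/4}$, apply \eqref{sob1} to $\xi_a$, $\p\xi_a$ and $\Gamma\xi_a$. In $B_{t/2}$ we have $\la u\ra\sim t$, so \eqref{n1} gives the first bound in \eqref{d2}. The remaining bounds follow from this one, \eqref{sob2} and the definition of $I_k$.
\end{proof}

By \eqref{boot} and \eqref{d1},
\begin{equation}\label{bdd}
|\xi_a|+|\p\xi_a|\lesssim T/t\le1\quad(|a|\le12),\qquad |\xi_a|+|\p\xi_a|\le C_*\quad(|a|\le14).
\end{equation}
In particular Lemma \ref{locp} applies, with a constant depending only on $K_1$. Also, if $|b|,|c|\le16$ and $\min(|b|,|c|)\le12$, then \eqref{d1} gives
\begin{equation}\label{ext}
\big\||\xi_b|_\Gamma|\xi_c|_\Gamma\big\|_{L^2(B_{t/4}^c)}\lesssim t^{-1}E_{14}E_{16}.
\end{equation}

\begin{lemma}\label{prod}
Let $|b|+|c|\le16$, and suppose that at least one of $b,c$ is spatial. Then
\begin{align}
\big\||\p\xi_b||\p\xi_c|\big\|_{L^2(B_{t/2})}&\lesssim t^{-3}M_{14}M_{16},\label{q1}\\
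\big\||\nabla\p\xi_b||\p\xi_c|\big\|_{L^2(B_{t/2})}&\lesssim t^{-3}M_{14}M_{16}\qquad\text{if }|b|\le15,\label{q2}\\
\|\la u\ra Q(\xi_b^i,\xi_c^j)\|&\lesssim t^{-2}M_{14}M_{16}.\label{q3}
\end{align}
Moreover,
\begin{equation}\label{q4}
\sum_{|\alpha|\le11}\|\Lambda^\alpha J\|_{L^2(B_{t/2})}\lesssim t^{-4}M_{16}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use H\"older's inequality on $B_{t/2}$ and Lemma \ref{dec}. In each case we name the spaces in which the two factors are placed.

For \eqref{q1}, assume $|b|\le|c|$, so that $|b|\le8$. If $b$ is spatial, use $L^\infty\times L^2$ with \eqref{d3} and \eqref{d2}. Otherwise $c$ is spatial and $|c|\le11$, and we use $L^3\times L^6$ with \eqref{d2} and \eqref{d3}.

For \eqref{q2}, suppose first that $b$ is spatial and $|b|\le11$.
\begin{itemize}
\item If $|c|\le12$, use $L^2\times L^\infty$ with \eqref{d3} and \eqref{d1}.
\item If $|c|\ge13$, then $|b|\le3$. Use $L^\infty\times L^2$ with \eqref{d3} and \eqref{d2}.
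\end{itemize}
In the remaining case $b$ contains $S$ or $|b|\ge12$. Either way, $c$ is spatial and $|c|\le11$.
\begin{itemize}
\item If $|c|\le8$, use $L^2\times L^\infty$ with \eqref{d2} and \eqref{d3}.
\item If $|c|\ge9$, then $|b|\le7$. Use $L^3\times L^6$ with \eqref{d2} and \eqref{d3}.
\end{itemize}

On $B_{t/2}$, \eqref{q3} follows from \eqref{q1}. Outside this ball, \eqref{n1} and \eqref{n3} give $\la u\ra|Q|\lesssim t^{-1}|\xi_b|_\Gamma|\xi_c|_\Gamma$, and we apply \eqref{ext}.

For \eqref{q4} we use \eqref{lp3}, where \eqref{d3} is available for both factors. Use $L^2\times L^\infty$ if $|c|\le10$. Use $L^3\times L^6$ if $|c|=11$ and $b=\emptyset$, together with $H^1\subset L^3$.
\end{proof}

\subsection{Higher order equations}
We write $\sum_{(b,c,d)}$ for the sum over all ways of distributing the letters of $a$ among three words, keeping their order. A prime on the sum means that the term $c=d=\emptyset$ is omitted.

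\begin{lemma}\label{high}
For every word $a$,
\begin{gather}
\Box\xi_a+Dp_a=-R_a,\qquad R_a={\sum_{(b,c,d)}}'\cb(p_b;X_c,X_d),\label{h1}\\
\sum_{(b,c,d)}\md(\nabla X_b,\nabla X_c,\nabla X_d)=\begin{cases}1,&a=\emptyset,\\0,&a\ne\emptyset.\end{cases}\label{h2}
\end{gather}
The components of $Z^aG$ are linear combinations of terms $Q_0(\xi_b^i,\xi_c^j)$ with $|b|+|c|\le|a|$. The function $Z^a\Delta_xp$ is a linear combination of terms $\eta^{\mu\nu}\md(\nabla\p_\mu\xi_b,\nabla\p_\nu\xi_c,\nabla X_d)$ with $|b|+|c|+|d|\le|a|$. In each term $S$ occurs at most once.
\end{lemma}

\begin{proof}
The forms $\cb$, $\md$ and $Q_0$, and contraction with $\eta$, are covariant under translations and rotations and homogeneous under scaling. So the fields $\tilde Z$ obey the Leibniz rule on them. For the scaling field this reads
\[
(S+1)\cb(g;U,V)=\cb(Sg;U,V)+\cb(g;\tilde SU,V)+\cb(g;U,\tilde SV),
\]
which matches $\Box\tilde S=(S+1)\Box$. Similarly, $S\md(\nabla U,\nabla V,\nabla W)$ is the sum of the three terms in which $\tilde S$ falls on one of $U,V,W$. We apply these rules to $\Box\xi+\cb(p;X,X)=0$, to $\md(F,F,F)=1$, to $G$ and to \eqref{p2}.
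\end{proof}

\subsection{Estimates for the pressure}
We begin with the gain below the top order. Because of this gain, the constants $C_*$ can be absorbed.

\begin{proposition}\label{gain}
We have
\begin{equation}\label{g1}
P_{14}+t\sum_{b\ \mathrm{spatial},\ |b|\le11}\|\nabla p_b\|_{L^2(B_{t/4})}\le\lambda .
\end{equation}
Furthermore, $|p_b|\lesssim\lambda/t$ on $\R^3$ for all spatial $b$ with $|b|\le10$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that for $|a|\le14$
\begin{equation}\label{g2}
\|\la u\ra Z^aG\|\le C_*T^2t^{-2},\qquad \|Z^a\Delta_xp\|\le C_*T^2t^{-3}.
\end{equation}
The first bound follows from Lemma \ref{high} and \eqref{q3}. For the second, consider a term in Lemma \ref{high}. Its factor $\nabla X_d$ is bounded by \eqref{bdd}. On $B_{t/2}$ the term is at most $C_*|\nabla\p\xi_b||\nabla\p\xi_c|$, and \eqref{q2} applies. Outside $B_{t/2}$, we expand $\md$ in minors and use \eqref{n4}. The term is then at most
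\[
C_*t^{-2}\sum_{|b'|\le|b|+1,\ |c'|\le|c|+1}|\xi_{b'}|_\Gamma|\xi_{c'}|_\Gamma ,
\]
and \eqref{ext} applies.

\textbf{Step 2.} We prove that $q=\Pi G'$ implies
\begin{equation}\label{interp}
\|q\|\lesssim\|\la u\ra G'\|^{4/5}\|\Delta_xq\|^{1/5}.
\end{equation}
Integration from infinity gives $r^2\int_{\mathbb S^2}g(r\omega)^2d\omega\le2\|g\|\|\nabla g\|$ for all $r$. Since $\int\la t-r\ra^{-2}dr\le\pi$ and $F$ is bounded,
\[
\|\la u\ra^{-1}g\|\lesssim\|g\|^{1/2}\|Dg\|^{1/2}.
\]
Apply this to $q_{ij}=\Delta_x^{-1}D_iD_jq$, which satisfies $\|q_{ij}\|\le\|q\|$ and $\|Dq_{ij}\|\le\|Dq\|$. Using also $\|Dq\|^2\le\|q\|\|\Delta_xq\|$, we obtain
\[
\|q\|^2=\int G'^{ij}q_{ij}\lesssim\|\la u\ra G'\|\,\|q\|^{3/4}\|\Delta_xq\|^{1/4}.
\]
This is \eqref{interp}.

\textbf{Step 3.} Take $q=\hZ^ap$ with $|a|\le14$. Then $G'$ and $\Delta_xq$ are linear combinations of components of $\hZ^cG$ and $\hZ^c\Delta_xp$ with $|c|\le14$. By \eqref{bdd}, the equivalence \eqref{equiv} holds for $k=14$ with a constant $C_*$. Hence \eqref{g2} and \eqref{interp} give
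\[
P_{14}\le C_*T^2t^{-11/5}.
\]
Next choose $\varphi$ supported in $B_{t/2}$ with $0\le\varphi\le t$, $\varphi=t$ on $B_{t/4}$ and $|\nabla\varphi|\lesssim1$. By $\nabla p=F^\top Dp$, \eqref{bdd}, \eqref{lp2} and \eqref{q4}, the second term of \eqref{g1} is
\[
\lesssim t^{-3}M_{16}^2+P_{11}\le C_*T^2t^{-11/5}.
\]
Since $11/5>13/6$ and $t\ge T$, \eqref{g1} holds for large $T$. The pointwise bound follows from \eqref{g1}, by \eqref{sob1} outside $B_{t/4}$ and by \eqref{sob2} inside.
\end{proof}

We now remove $I_k$ from the estimates, using an identity from the method of Klainerman and Sideris \cite{KS}.

\begin{lemma}\label{interior}
For $k=14$ and $k=16$ we have $I_k\lesssim T+E_k$.
\end{lemma}

\begin{proof}
Let $W=\xi_a$, with $a$ spatial and $|a|\le k-5$, and put $w=SW-W$. The components of $w$ are linear combinations of components of $\xi_b$, $|b|\le k$. So \eqref{n1} gives
\[
t\|\p w\|_{L^2(B_{3t/4})}+t\|\p W\|_{L^2(B_{3t/4})}\lesssim E_k .
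\]
Direct computation shows that
\[
(t^2\delta_{ij}-y_iy_j)\p_i\p_jW=t\p_tw-y\cdot\nabla w-t^2\Box W,\qquad
t\nabla\p_tW=\nabla w-(y\cdot\nabla)\nabla W .
\]
After the rescaling $y=ty'$, the first operator is a fixed uniformly elliptic operator on $B_{3/4}$. We apply the interior $H^2$ estimate to $W$ minus its mean, and then use the second identity. This gives
\[
t^2\|\nabla\p W\|_{L^2(B_{t/2})}\lesssim E_k+t^2\sum_{|\alpha|\le11}\|\Lambda^\alpha Dp\|_{L^2(B_{3t/4})}.
\]
Use \eqref{lp2} with a cutoff $\varphi$ that equals $t$ on $B_{3t/4}$ and is supported in $B_{7t/8}$. The last term is then
\[
\lesssim tP_{11}+t^2\sum_{|\alpha|\le11}\|\Lambda^\alpha J\|_{L^2(B_{7t/8})}.
\]
On $B_{t/2}$ we use \eqref{q4}. On $B_{7t/8}\setminus B_{t/2}$, \eqref{lp3} and \eqref{n1} bound $|\Lambda^\alpha J|$ by $t^{-2}\sum_{|b|+|c|\le12}|\xi_b|_\Gamma|\xi_c|_\Gamma$. By \eqref{d1}, the $L^2$ norm of this is $\lesssim t^{-3}E_{14}^2$. Altogether,
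\[
I_k\lesssim E_k+t\lambda+C_*T^2t^{-2}+T^2t^{-1}\lesssim E_k+T
\]
for large $T$.
\end{proof}

Set $h(t)=1+E_{16}(t)/T$. From now on we have
\begin{equation}\label{M}
M_{14}\lesssim T,\qquad M_{16}\lesssim Th ,
\end{equation}
with constants independent of $K_2$.

\begin{lemma}\label{top}
We have $P_{16}\lesssim T^2t^{-2}h$.
\end{lemma}

\begin{proof}
Consider a term in Lemma \ref{conv} with $|a|\le16$. If all $|b_i|\le12$, its coefficient is $\lesssim1$ by \eqref{bdd}. Otherwise one $|b_i|$ is at least $13$. Then $c$ and all other $b_j$ have order at most $4$, and so are spatial. Placing $\xi_{b_i}$ in $L^2$, we get
\[
\sum_{|a|\le16}\|\hZ^ag\|\lesssim\sum_{|a|\le16}\|Z^ag\|+E_{16}\sum_{|\alpha|\le4}\|\Lambda^\alpha g\|_{L^\infty}.
\]
The same inequality holds with $Z$ and $\hZ$ exchanged. By \eqref{equiv}, its last sum may still be taken with $\Lambda^\alpha$.

By \eqref{q3} and \eqref{M}, $\|Z^aG\|\lesssim T^2t^{-2}h$ for $|a|\le16$. For $|\alpha|\le4$ we have $|\Lambda^\alpha G|\lesssim T^2t^{-3}$: this follows from \eqref{n3} and \eqref{d1} outside $B_{t/2}$, and from \eqref{d3} inside. Also $|\Lambda^\alpha p|\lesssim\lambda/t\le T^2t^{-3}$ by Proposition \ref{gain}.

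Now apply the displayed inequality to $G$, use the boundedness of $\Pi$, and apply the exchanged inequality to $p$. Since $E_{16}\le th$, the lemma follows.
\end{proof}

\subsection{Energy scheme}
By Lemma \ref{conf}, \eqref{h1} and an integration by parts,
\begin{equation}\label{id}
\frac d{dt}\cE[\xi_a]=\int p_a\,D\cdot\cK\xi_a\,dy-\int R_a\cdot\cK\xi_a\,dy .
\end{equation}
The following lemma expresses the compatibility of $\cK$ with the constraint.

\begin{lemma}\label{div}
For $|a|\le16$ we have $\|D\cdot\cK\xi_a\|\lesssim Th$.
\end{lemma}

\begin{proof}
We first treat $2t\,D\cdot\xi_a$. For $a\ne\emptyset$, \eqref{cof} and \eqref{h2} express $D\cdot\xi_a$ as a sum of terms $\md(\nabla X_b,\nabla X_c,\nabla X_d)$ in which at least two words are nonempty. By symmetry we may take $d$ to be of lowest order. Then $|\nabla X_d|\lesssim1$, and \eqref{minor} gives
\[
|D\cdot\xi_a|\lesssim\sum|Q_{jk}(\xi_b^i,\xi_c^l)| .
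\]
For $a=\emptyset$ the same bound follows from \eqref{cof} and \eqref{divxi}. By \eqref{q3} and \eqref{M},
\[
t\|D\cdot\xi_a\|\lesssim T^2t^{-1}h\le Th .
\]

For $K\xi_a$, the key identity is
\begin{equation}\label{commK}
\p_m(Kg)=K\p_mg+2\Omega_{0m}g .
\end{equation}
Let $HU$ be the matrix with entries $\Omega_{0m}U^i$. By \eqref{cof} and \eqref{commK},
\[
D\cdot K\xi_a=6\md(H\xi_a,F,F)+3\md(K\nabla\xi_a,F,F).
\]
The first term has norm $\lesssim E_{16}$. To compute the second, apply the vector field $K$ to \eqref{h2}. Since $K\nabla X_b=K\nabla\xi_b$ for every $b$, we obtain
\[
\md(K\nabla\xi_a,F,F)=-{\sum_{(b,c,d)}}'\md(K\nabla\xi_b,\nabla X_c,\nabla X_d).
\]
By symmetry assume $|d|\le|c|$. Then $c\ne\emptyset$, $|b|\le15$ and $|\nabla X_d|\lesssim1$.

On $B_{t/2}$, each term is $\lesssim t^2|\nabla\p\xi_b||\p\xi_c|$. By \eqref{q2} and \eqref{M}, its norm is $\lesssim T^2t^{-1}h\le Th$.

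Outside $B_{t/2}$ we write $K\nabla\xi_b=\nabla K\xi_b-2H\xi_b$. The field $K$ commutes with rotations. Together with \eqref{commK} and Lemma \ref{conf}, this gives
\[
|\Omega K\xi_b|+|\nabla K\xi_b|\lesssim r\sum_{|b'|\le|b|+1}|\xi_{b'}|_\Gamma .
\]
By \eqref{minor} and \eqref{n2}, each term is therefore $\lesssim\sum_{|b'|\le|b|+1}|\xi_{b'}|_\Gamma|\xi_c|_\Gamma$. Here $|b'|,|c|\le16$ and $|b'|+|c|\le17$. By \eqref{ext}, the norm is $\lesssim T^2t^{-1}h\le Th$.
\end{proof}

\begin{lemma}\label{R}
For $|a|\le16$ we have $\|(t+r)R_a\|\lesssim P_{|a|}+h\lambda$.
\end{lemma}

\begin{proof}
In each term of $R_a$ we may assume $|d|\le|c|$. Then $c\ne\emptyset$, $|b|+1\le|a|$ and $|\nabla X_d|\lesssim1$.

Outside $B_{t/4}$, \eqref{minor} and \eqref{n2} give
\[
(t+r)|\cb(p_b;\xi_c,X_d)|\lesssim\sum_\Lambda|\Lambda p_b|\,|\xi_c|_\Gamma .
\]
If $|c|\le12$, the norm of this is $\lesssim P_{|a|}$ by \eqref{d1}. If $|c|\ge13$, then $|b|\le3$, and Proposition \ref{gain} gives the bound $t^{-1}\lambda E_{16}\le h\lambda$.

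On $B_{t/4}$ we must bound $t\big\||\nabla p_b||\nabla\xi_c|\big\|_{L^2(B_{t/4})}$. Suppose first that $b$ is spatial and $|b|\le11$.
\begin{itemize}
\item If $|c|\le12$, then \eqref{g1} and \eqref{bdd} give the bound $\lambda$.
\item If $|c|\ge13$, then $|b|\le3$ and $t|\nabla p_b|\lesssim\lambda$. With \eqref{d2} this gives $h\lambda$.
\end{itemize}
In the remaining case, $c$ is spatial and $|c|\le11$.
\begin{itemize}
\item If $|c|\le8$, then $t|\nabla\xi_c|\lesssim1$ by \eqref{d3} and \eqref{M}. This gives $P_{|a|}$.
\item If $|c|\ge9$, then $|b|\le7$. We have $\|\nabla p_b\|_{L^3}\lesssim P_9\le\lambda$ and $t\|\nabla\xi_c\|_{L^6(B_{t/2})}\lesssim h$. This gives $h\lambda$.\qedhere
\end{itemize}
\end{proof}

\subsection{Energy estimates}
Put $\cE_k=\sum_{|a|\le k}\cE[\xi_a]$, so that $\cE_k\sim E_k^2$ with absolute constants. By \eqref{id} and Lemmas \ref{conf}, \ref{div} and \ref{R},
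\begin{equation}\label{master}
\Big|\frac d{dt}\cE_k\Big|\lesssim(P_k+h\lambda)\,Th,\qquad k\le16 .
\end{equation}

\subsubsection{Estimate for $E_{16}$}
Lemma \ref{top} and \eqref{master} give
\[
\frac d{dt}(T^2+\cE_{16})\lesssim T^3t^{-2}h^2\lesssim Tt^{-2}\,(T^2+\cE_{16}).
\]
Since $\int_T^\infty Tt^{-2}dt=1$, Gr\"onwall's inequality and Lemma \ref{interior} imply
\begin{equation}\label{imp2}
E_{16}+I_{16}\le C_1(A_0,K_1)\,T .
\end{equation}
The constant $C_1$ does not depend on $K_2$.

\subsubsection{Estimate for $E_{14}$}
Here we use $P_{14}\le\lambda$ and $h\le1+K_2$. Then \eqref{master} gives
\[
\cE_{14}(t)\le\cE_{14}(T)+C_*\int_T^\infty T^3s^{-13/6}ds\le\cE_{14}(T)+C_*T^{11/6}.
\]
Hence there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{imp1}
E_{14}\le C_0A_0T+C_*T^{11/12}.
\end{equation}

\subsection{The continuity argument}
Choose $K_1=4C_0A_0$, and then $K_2=2C_1(A_0,K_1)+2A_0$. Finally choose $T_0$ so large that all the preceding estimates hold and $C_*T_0^{-1/12}\le1$ in \eqref{imp1}.

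The inequalities \eqref{boot} are strict at $t=T$. By \eqref{imp2} and \eqref{imp1}, wherever they hold they also hold with $K_1/2$ and $K_2/2$. They therefore hold on all of $[T,T_*)$. By \eqref{bdd}, $\p\xi$ and $\nabla\p\xi$ are bounded there, so $T_*=\infty$ by Proposition \ref{local}. Together with Proposition \ref{gain}, this proves Theorem \ref{apriori}.\qed

\section{The conformal energy of a short pulse}\label{s4}

In this section the constants depend only on $A$. The rescaled data are supported in the shell $\Sigma=\{|r-T|\le1\}$, whose volume is comparable to $T^2$. We write $g=O_j(\varepsilon)$ if $|\Lambda^\alpha g|\lesssim\varepsilon$ on $\Sigma$ at time $T$ for all $|\alpha|\le j$. Multiplication by $\omega_i$, $r/T$, $T/r$ or $r-T$ preserves such bounds. The hypothesis \eqref{pulse} becomes
\begin{equation}\label{pulse2}
\xi=O_{17}(1),\qquad L\xi+r^{-1}\xi=O_{17}(T^{-2}).
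\end{equation}

\begin{proposition}\label{init}
Under \eqref{comp} and \eqref{pulse2}, we have $E_{16}(T)\lesssim T$ and $I_{16}(T)=0$.
\end{proposition}

\begin{proof}
The data vanish on $B_{T/2}$, so $I_{16}(T)=0$.

\textbf{Step 1. Spatial words.} We have
\[
\p_t=L-\p_r,\qquad S=tL+(r-t)\p_r,\qquad \Omega_{0i}=\omega_i\big(rL+(t-r)\p_r\big)+t\ang_i .
\]
Therefore
\begin{equation}\label{out}
g=O_{j+1}(1),\quad Lg=O_j(T^{-1})\qquad\Longrightarrow\qquad\p g,\ \Gamma g=O_j(1).
\end{equation}
Taking $g=\xi$ and $j=16$, we get $\||\xi_a|_\Gamma\|\lesssim T$ for all spatial $a$ with $|a|\le16$.

\textbf{Step 2. The initial pressure.} We claim that
\begin{equation}\label{initp}
\sum_{|\alpha|\le11}\|(T+r)\Lambda^\alpha Dp\|\lesssim1 .
\end{equation}
Say that $g$ is \emph{outgoing of size} $\varepsilon$ if $g=O_{16}(\varepsilon)$ and $Lg=O_{16}(\varepsilon/T)$. Recall that
\[
Q_0(g,g')=-\tfrac12(Lg\,\Lb g'+\Lb g\,Lg')+r^{-2}\sum_{j<k}\Omega_{jk}g\,\Omega_{jk}g' .
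\]
If $g,g'$ are outgoing of sizes $\varepsilon,\varepsilon'$, this gives $Q_0(g,g')=O_{15}(\varepsilon\varepsilon'/T)$. If $g'=\omega_k$, then $Lg'=\Lb g'=0$, and $Q_0(g,\omega_k)=O_{15}(\varepsilon/T^2)$.

By \eqref{pulse2}, $\xi$ and $\p_r\xi$ are outgoing of size $1$, and $\ang\xi$ is outgoing of size $T^{-1}$. In particular $G=O_{15}(T^{-1})$.

The radial component $\omega\cdot\xi$ is also outgoing of size $T^{-1}$. Indeed, \eqref{divxi} and the expansion of $Q_{jk}$ in the proof of Lemma \ref{null} give $\nabla\cdot\xi=O_{16}(T^{-1})$. Hence
\[
\p_r(\omega\cdot\xi)=\nabla\cdot\xi-\ang_k\xi^k=O_{16}(T^{-1}).
\]
Integrating inward from $r=T+1$ gives $\omega\cdot\xi=O_{16}(T^{-1})$. Then $L(\omega\cdot\xi)=O_{16}(T^{-2})$ by \eqref{pulse2}.

Since $\Omega_{jk}r=0$, the same expansion gives $Dr=\cb(r;X,X)=\omega+O_{16}(T^{-1})$. Now insert $\p_k\xi=\omega_k\p_r\xi+\ang_k\xi$ into \eqref{GJ}. We find
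\[
J^j=D_ir\;Q_0(\xi^i,\p_r\xi^j)+O_{15}(T^{-2})=Q_0(\omega\cdot\xi,\p_r\xi^j)+O_{15}(T^{-2})=O_{15}(T^{-2}).
\]
Both $G$ and $J$ are supported in $\Sigma$. So $\|\Lambda^\alpha G\|+\|(T+r)\Lambda^\alpha J\|\lesssim1$ for $|\alpha|\le11$. Lemma \ref{locp} with $\varphi=T+r$ gives \eqref{initp}.

\textbf{Step 3. Words containing $S$.} Let $\zeta$ solve $\Box\zeta=0$ with the same data as $\xi$. At time $T$,
\[
S\xi=S\zeta,\qquad \p_tS\xi=\p_tS\zeta-T\,Dp .
\]
The term $T\,Dp$ contributes at most a constant times $T\sum_{|\alpha|\le11}\|(T+r)\Lambda^\alpha Dp\|$ to $E_{16}(T)$. By \eqref{initp} this is $\lesssim T$.

It remains to treat $S\zeta$. By \eqref{pulse2} and the wave equation,
\[
L(r\zeta)=O_{17}(T^{-1}),\qquad \Lb L(r\zeta)=r^{-1}\sum_{j<k}\Omega_{jk}^2\zeta=O_{15}(T^{-1}).
\]
Since $L=\Lb+2\p_r$, we get $rL^2\zeta+2L\zeta=L^2(r\zeta)=O_{15}(T^{-1})$. Thus $L^2\zeta=O_{15}(T^{-2})$, and
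\[
S\zeta=O_{16}(1),\qquad LS\zeta=tL^2\zeta+L\zeta+(r-t)\p_rL\zeta=O_{15}(T^{-1}).
\]
By \eqref{out}, $\p S\zeta$ and $\Gamma S\zeta$ are $O_{15}(1)$. At time $T$ they are supported in $\Sigma$, so they also contribute $\lesssim T$ to $E_{16}(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{init}, Theorem \ref{apriori} applies with $A_0=A_0(A)$ when $\delta<\delta_0:=1/T_0$. The rescaled solution is therefore global, and uniqueness is part of Proposition \ref{local}. By \eqref{d1} it satisfies $|\xi|+|\p\xi|\le CT/t$, which is \eqref{decay} in the original variables.

Moreover $\|\Box\xi\|=\|Dp\|\le CP_1\le CT^2t^{-13/6}$, which is integrable in time. Duhamel's formula provides a free wave $\xi_+$ with
\[
\|\p(\xi-\xi_+)(t)\|\le CT^2t^{-7/6}.
\]
Undoing the scaling multiplies this norm by $T^{-3/2}$ and replaces $t$ by $Tt$. This gives \eqref{scat}.
\end{proof}

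\section{Construction of data with large strain}\label{s5}

We return to the original variables and put $s=(r-t)/\delta$, for $t$ near $1$. Call a function \emph{regular} if it is a smooth function of $(s,\omega,t,\delta)$, up to and including $\delta=0$, that is supported in $\{|s|\le1\}$. The fields $\delta\p_i$ and $\Omega_{ij}$ preserve regular functions. So does $L$, which is differentiation in $t$ at fixed $(s,\omega)$.

\begin{proof}[Proof of Theorem \ref{profiles}]
Let $\Psi(s,\omega)=-\omega\times\int_{-1}^sf(s',\omega)\,ds'$. By the assumptions on $f$, the function $\Psi$ has compact support in $(-1,1)\times\mathbb S^2$, and $\omega\times\p_s\Psi=f$. Consider the divergence free field
\[
V_t=\delta^2\operatorname{curl}\big(r^{-1}\Psi(s,\omega)\big)=\delta r^{-1}f(s,\omega)+\delta^2g ,
\]
where $g$ is regular. For fixed $t$, let $\Phi_t^\tau$ be the flow of $V_t$ at time $\tau$, and put $\Xi(t,y)=\Phi^1_t(y)-y$. We take
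\[
\xi_0=\Xi(1,\cdot),\qquad \xi_1=\p_t\Xi(1,\cdot).
\]
These data are supported in $\{|r-1|\le\delta\}$. They satisfy \eqref{comp}, because $\det\nabla\Phi_t^1=1$ for every $t$.

Since $\omega\cdot f=0$, we have $\delta^{-1}\omega\cdot V_t=\delta\,\omega\cdot g$. So in the coordinates $(s,\omega)$, the field $V_t$ is $\delta$ times a field with regular coefficients. By smooth dependence on parameters, its flow moves $(s,\omega)$ by $\delta$ times a regular function. Consequently
\[
\Xi=\int_0^1V_t\circ\Phi_t^\tau\,d\tau=\delta r^{-1}f(s,\omega)+\delta^2g_1 ,
\]
with $g_1$ regular. As $Lf=0$, it follows that
\[
L\Xi+r^{-1}\Xi=r^{-1}L(r\Xi)=\delta^2r^{-1}L(rg_1).
\]
At $t=1$ these two formulas give \eqref{pulse}, with $A$ independent of $\delta$. They also give $\nabla\xi_0=\p_sf\otimes\omega+O(\delta)$.

Finally, the initial strain satisfies
\[
\omega\cdot(F^\top F-I)\omega=|\p_sf|^2+O(\delta).
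\]
We first choose $f$ with $\sup|\p_sf|$ as large as desired, and then take $\delta$ small enough for Theorem \ref{main} to apply.
\end{proof}

\begin{remark}
The conditions \eqref{pulse} are inequalities on finitely many derivatives. After doubling $A$, they persist under all sufficiently small perturbations that are supported in the shell and satisfy \eqref{comp}. The global solutions constructed here are therefore not isolated.
\end{remark}

\end{document}
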